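# Topological transitions from vortex rings to arbitrary knots and links in a trapped condensate of any interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that vortex rings in a trapped Bose–Einstein condensate can reconnect into two-strand torus knots and links. We prove that every knot and link can be generated from two unlinked rings, for every harmonic trap, atom number and repulsive scattering length. Any finite pathway of reconnections can be prescribed, together with its timing, within any interval shorter than half of the longest trap period. The structures are as large as the cloud, and they are the only vortices in a ball of any chosen radius. The behaviour holds for an open set of initial states. The time limit is optimal for the ideal gas in a spherical trap. The vortices are carried by two crossed dark solitons and are steered by a small superposition of Bogoliubov excitations.

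## I. Introduction

Knotted and linked lines have been made in water [1], light [2] and liquid crystals [3], and they arise in the replication of DNA [4]. In a Bose–Einstein condensate (BEC), vortex lines are the zeros of the wave function, and their topology changes when two strands reconnect. In a uniform superfluid, simulated knots untie through successive reconnections [5]. It is natural to ask which knots can be tied by the same process, and how well the process can be controlled.

Bai, Yang and Liu [6] found numerically that two rings carrying Kelvin waves of wave number $n$ reconnect, in a spherical trap, into the torus knot or link $T(2,n)$ and later separate again. They reached $n=9$ and obtained several pathways by varying the initial state. Other numerical work imprints a knot directly [7], and imprinted torus knots can be very long-lived in oblate traps [8].

On the rigorous side, every link occurs among the nodal lines of an eigenfunction of the linear oscillator [9]. Thin filaments following the binormal flow have been constructed for as long as that flow stays embedded [10]. The closest result to ours is that of Enciso and Peralta-Salas [11], who realized arbitrary reconnection patterns in the untrapped Gross–Pitaevskii (GP) equation. Their construction rescales lengths and times so that the equation is effectively linear, and it leaves open whether further vortices are present.

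Our aim is to obtain arbitrary pathways in the model of Ref. [6], with the physical parameters fixed in advance and with no unwanted vortices in the cloud. We perturb a stationary state that has two dark soliton planes and may be arbitrarily nonlinear. Muñoz Mateo and Brand [12] observed that the nodal lines of a Bogoliubov mode on a single soliton plane become vortex lines. Curves in one plane cannot be knotted, but we show that two crossed planes carry every link, and that their line of intersection acts as a row of switches. The main analytic step is an approximation theorem for the Bogoliubov equation, which lets the initial state operate these switches on schedule.

## II. Model and initial states

We use the GP equation

$$
i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad H=-\tfrac12\nabla^2+V,\qquad V=\tfrac12(\omega_x^2x^2+\omega_y^2y^2+z^2),
\tag{1}
$$

with $\|\psi\|_{L^2}=1$. The units are $a_0=\sqrt{\hbar/m\omega_z}$ and $t_0=1/\omega_z$. The coupling $g=4\pi Na_s/a_0\ge0$ and the frequency ratios $\omega_x,\omega_y>0$ are arbitrary and fixed. The spherical trap of Ref. [6] has $\omega_x=\omega_y=1$.

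We write $\mathcal H^\ell$ for the domain of $H^{\ell/2}$ and $\mathcal H^{-\ell}$ for its dual. The intersection of these spaces is the Schwartz space.

Fix a closed ball $B$ of any radius $\Lambda$ about the trap centre. The *vortex set* is

$$
Z(t)=\{\mathbf r\in B:\psi(\mathbf r,t)=0\},
$$

oriented by $\nabla\mathrm{Re}\,\psi\times\nabla\mathrm{Im}\,\psi$.

A *reconnection* is an event near which $Z(t)$ lies on a smooth moving surface and has the equation $XY+m(t)=0$ in suitable coordinates on it, where $m$ has a simple zero at a time $t_*$. The gap between the strands then scales as $|t-t_*|^{1/2}$. Topologically, a reconnection is an oriented band move [5,13]. A *pathway* is a finite sequence of oriented links $L_0,\dots,L_k$, each obtained from the preceding one by such a move.

The background state is provided by the following lemma.

**Lemma 1.** *Equation (1) has a normalized solution $e^{-i\mu t}U$ with $U=xy\,u(\mathbf r)$, where $u$ is smooth, even in $x$ and in $y$, and strictly positive. The function $U$ is Schwartz, and $|U|\le Ce^{-c|\mathbf r|^2}$ for some $C,c>0$.*

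Small perturbations of $U$ obey the Bogoliubov equation

$$
i\partial_tv=Av,\qquad Av=(H-\mu)v+gU^2(2v+\bar v).
\tag{2}
$$

On thin sets its solutions can be prescribed almost at will.

**Lemma 2.** *Let $K\subset\mathbb R^3$ be compact, with zero volume and connected complement, and let $T<\pi$. For every smooth complex function $\varphi(\mathbf r,t)$ and every $\delta>0$, Eq. (2) has a solution $v$ with Schwartz initial data such that*

$$
|v-\varphi|+|\nabla(v-\varphi)|+|\partial_t(v-\varphi)|<\delta\quad\text{on }K\times[0,T].
$$

We will take $K=B\cap\{xy=0\}$. Our initial states are

$$
\psi_0=\frac{U+\varepsilon v(0)}{\|U+\varepsilon v(0)\|_{L^2}}.
\tag{3}
$$

**Lemma 3.** *Fix $T$ and a Schwartz solution $v$ of Eq. (2). Let $\psi$ solve Eq. (1) with normalized Schwartz initial data within $\varepsilon^2$ of $\psi_0$ in $\mathcal H^{10}$. For small $\varepsilon$, on $B\times[0,T]$ the solution is a smooth nowhere vanishing function times*

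$$
xy+\varepsilon f_\varepsilon,\qquad\text{where } f_\varepsilon=v/u+O(\varepsilon)\ \text{in }C^4.
\tag{4}
$$

To specify the topology we use a *template*. This is a compact region $R$ of the plane $y=0$, lying in the interior of $B$, whose smooth boundary is transverse to the $z$ axis. It meets the axis in finitely many intervals $J_i=[z_i^-,z_i^+]$, which we call *sites*.

A *state* $s$ assigns to each site a value $s_i\in\{0,+1,-1\}$. Where $s_i=0$ we cut $R$ along the site. Where $s_i=\pm1$ we insert a half twist, with $+1$ meaning that the edge from $(x<0,z_i^+)$ to $(x>0,z_i^-)$ passes on the side $y>0$. The resulting surface is oriented by the normal $\mathrm{sgn}(x)\,\mathbf e_y$. We denote its oriented boundary by $L(R,s)$.

Choose a smooth function $\beta(x,z)$ that is positive inside $R$ and negative outside, with $\nabla\beta\ne0$ on $\partial R$. Scale it so that the graph

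$$
\Gamma=\{xy=0,\ y^2=\beta(x,z)\}
\tag{5}
$$

lies in the interior of $B$. This graph consists of $\partial R$ together with two arcs $y=\pm\sqrt{\beta(0,z)}$ over each site. Its vertices are the endpoints of the sites.

**Proposition 4.** *Fix a template $R$ and signs $\sigma_i=\pm1$. Let $s^0,\dots,s^k$ be states with $s_i^j\in\{0,\sigma_i\}$, such that consecutive states differ at exactly one site. Let $0<t_1<\dots<t_k<T<\pi$ and $\eta>0$. Then there is a Schwartz solution $v$ of Eq. (2) such that, for all sufficiently small $\varepsilon$, the solutions in Lemma 3 have these properties on $[0,T]$.*

*(a) Exactly $k$ reconnections occur in $B$, at times $t_1'<\dots<t_k'$ with $|t_j'-t_j|<\eta$.*

*(b) At all other times $Z(t)$ is a smooth link of singly quantized vortices in the interior of $B$. After $j$ reconnections it is isotopic to $L(R,s^j)$.*

*(c) The Hausdorff distance between $Z(t)$ and $\Gamma$ is less than $\eta$.*

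Lemmas 1 and 3 are proved in Appendix A, Lemma 2 in Appendix B, and Proposition 4 in Appendix C.

## III. Results

### A. Generation of a trefoil knot

Let $R$ consist of two discs, one on each side of the axis, joined by three strips that cross it. Take all $\sigma_i=1$. In the state $(0,0,0)$ the vortex set is a pair of unlinked rings. Each ring has three lobes reaching toward the other, which play the part of the Kelvin waves in Ref. [6].

Two discs joined by $n$ equally half-twisted strips are bounded by $T(2,n)$ or its mirror image. Switching the sites on in turn therefore gives

$$
\text{two rings}\to\text{one ring}\to\text{Hopf link}\to\text{trefoil}.
$$

Switching them off restores the rings. By Proposition 4, the six reconnections can be placed as close as we wish to any six increasing times in $(0,\pi)$.

### B. Generation of a Solomon link

With four strips the same sequence continues from the trefoil to the Solomon link $T(2,4)$. With $n$ strips it reaches $T(2,n)$, which is a knot for odd $n$ and a two-component link for even $n$. Thus the family found in Ref. [6] can be generated for every $n$ and every $g\geq0$.

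### C. General cases of knots and links

**Theorem.** *Fix $g\ge0$, the trap and the ball $B$. Let $L_0,\dots,L_k$ be any pathway, let $0<t_1<\dots<t_k<T<\pi$, and let $\eta>0$. Then Eq. (1) has a smooth normalized solution with these properties on $[0,T]$.*

1. *Exactly $k$ reconnections occur in $B$, and the $j$th occurs within $\eta$ of $t_j$.*
2. *At all other times the entire vortex set $Z(t)$ is a smooth link of singly quantized vortices. After $j$ reconnections it has the oriented link type $L_j$.*
3. *$Z(t)$ stays within Hausdorff distance $\eta$ of a graph of diameter at least $\Lambda$, which depends only on the pathway and on $B$.*

*The same holds for all normalized Schwartz initial states that are sufficiently close in $\mathcal H^{10}$ to that of this solution.*

The theorem follows from Proposition 4 once every pathway is shown to fit on one template. The first step below is the standard normal form for band moves [14]. The third is a version of the classical passage to a special diagram [15].

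**Lemma 5.** *For every pathway there are a template $R$ and states $s^0,\dots,s^k$ as in Proposition 4 such that $L(R,s^j)$ is isotopic to $L_j$ for all $j$.*

*Proof. Step 1: disjoint bands.* Each band move takes place in a thin neighbourhood of an arc with ends on the current link. Slide the ends of this arc along the link until they leave the earlier bands. If the arc pierces an earlier band, push it along that band and out through one of its ends, which no longer belongs to the link. By induction, all $k$ bands can be taken disjoint and attached to $L_0$.

*Step 2: one surface.* Shrink each band, dragging $L_0$ along, and project to a plane. After turning over one strand if necessary, each band move replaces two equally oriented parallel strands by a crossing. This gives a diagram of $L_k$ with $k$ marked crossings, such that the oriented smoothing of crossings $j+1,\dots,k$ yields $L_j$.

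Seifert's algorithm produces an oriented surface $S$ made of discs and bands, with one band for each crossing. Let $e_j$ be an arc across the band at the $j$th marked crossing. Cutting $S$ along $e_{j+1},\dots,e_k$ gives a surface bounded by $L_j$.

*Step 3: a planar region with twists.* Shrink the discs and make the bands thin. Then $S$ can be laid flat, apart from finitely many half twists and finitely many places where a band crosses over a band. Two opposite half twists can be inserted anywhere in a band without changing the isotopy class. Using such pairs, we arrange that each $e_j$ lies at a half twist, and that the two bands show opposite faces wherever they cross.

At a band crossing, the boundary link has four crossings at the corners of a square. Delete the square from both bands, and join the four resulting band ends cyclically by half twists at these corners. The boundary link is unchanged. Each new twist joins a face-up piece to a face-down piece, so its orientation is unchanged too.

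We now have a planar region $R_0$ with disjoint arcs across it, each labelled by a half twist and each separating a face-up piece from a face-down piece. The $e_j$ are among these arcs.

*Step 4: aligning the twists.* Let $C$ be the boundary of a thin neighbourhood of the face-up pieces, drawn so that $C\cap R_0$ is the union of the labelled arcs. We may assume that $C$ is nonempty, by inserting a pair of twists if needed. It is a disjoint union of circles, and it separates the face-up pieces from the face-down pieces.

If $C$ has several circles, two of them border a common component of the complement of $C$. Join them by a path in that component, transverse to $\partial R_0$ and with ends outside $R_0$. Merge the two circles along a thin strip around the path.

Each passage of the path through $R_0$ adds two parallel arcs to $C\cap R_0$. Label them with opposite half twists. None of the links changes. The narrow piece between the two arcs changes both its face and its side of $C$, so $C$ still separates the two kinds of pieces.

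Repeat until $C$ is a single circle. Regard the plane as part of a sphere, move a point of $C\setminus R_0$ to infinity, and straighten $C$ into the $z$ axis with the face-up side at $x>0$. These operations preserve all the link types. After rescaling, $R_0$ is a template whose sites are the labelled arcs.

Let $\sigma_i$ be the label of site $i$. Define $s^j$ to be $0$ at $e_{j+1},\dots,e_k$ and $\sigma_i$ at all other sites. ∎

*Proof of the theorem.* Take the template of Lemma 5. Rescale the $x$ and $z$ directions, and translate along the axis, so that it lies in the interior of $B$ and has diameter at least $\Lambda$. Apply Proposition 4 with one small value of $\varepsilon$. The last assertion holds because Lemma 3 allows any change of the initial state of size $\varepsilon^2$. ∎

Smoothing all crossings of a diagram turns any link into an unlink by band moves. Any unlink can be reached from two unlinked rings by splitting or merging rings. Hence **every knot and link can be generated from two unlinked rings**, whether or not it is a torus link.

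## IV. Discussion

### A. Stability and lifetime of the knots and links

Let $L$ be any link. Apply the theorem to a pathway from two rings to $L$ followed by its reverse, placing the first group of reconnections near $t=0$ and the second near $t=T$. Then $L$ forms, survives for any desired time shorter than $\pi/\omega_z$, and unties. This time is independent of the crossing number and of $g$.

For the 75 Hz trap of Ref. [6], $\pi/\omega_z\approx6.7$ ms. In an elongated trap we take $z$ along the weak direction, and the lifetime can then cover arbitrarily many transverse periods as the aspect ratio grows.

The constant $\pi$ in the theorem cannot be increased. For $g=0$ in a spherical trap, the level $n+\frac32$ has parity $(-1)^n$, so

$$
\psi(\mathbf r,t+\pi)=i\,\psi(-\mathbf r,t).
$$

Thus $Z(t+\pi)$ is the mirror image of $Z(t)$. It cannot remain a trefoil of one handedness throughout a closed time interval of length $\pi$. For the ideal gas, the supremum of the lifetime of a trefoil is therefore exactly $\pi/\omega_z$.

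We claim no such upper bound for $g>0$. Particular imprinted torus knots live much longer in simulations [8].

### B. Size and shape of the vortex structures

The radius $\Lambda$ is free. It may be the Thomas–Fermi radius, or so large that $B$ contains all but an arbitrarily small fraction of the atoms. The structures do not shrink as $\varepsilon\to0$, and the interaction term $gU^2$ is never treated as small.

The vortices nevertheless differ from the well-separated filaments of Ref. [6]. They lie in soliton planes, where the density is already low, and pairs of strands pass within $O(\sqrt\varepsilon)$ of each other at the vertices of $\Gamma$. The rings are unknotted and unlinked but are not round. Our theorem does not describe the specific Kelvin-wave states simulated there.

Lemma 2 is also nonconstructive, so we obtain no value for the admissible $\varepsilon$. We make no statement about zeros outside $B$.

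### C. Pathways of topological transitions

The only restriction on a pathway is that each step be a single reconnection. The complexity of the link can rise and fall any finite number of times. For example, two discs joined by six strips, three of each sign, allow two rings to tie a trefoil, untie it, and then tie its mirror image.

Long pathways need essentially no extra energy. As $\varepsilon\to0$, the energy of the state (3) tends to that of $U$, whatever the pathway.

## V. Conclusion

In a harmonically trapped condensate with any repulsive interaction strength, unlinked vortex rings can evolve into any knot or link without external driving. The initial state controls the pathway, its timing and the whole vortex set in the cloud, for any time shorter than half of the longest trap period. Two questions remain open: whether interactions allow this time limit to be exceeded for all links, and whether the same freedom exists for thin, well-separated filaments.

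## Appendix A: The background state and its perturbations

**Proof of Lemma 1.** Minimize $\int(\phi H\phi+\frac g2\phi^4)$ over normalized real $\phi\in\mathcal H^1$ that are odd in $x$ and in $y$. A minimizer exists because $\mathcal H^1$ embeds compactly in $L^2\cap L^4$. Replacing it by $\mathrm{sgn}(xy)|\phi|$, we obtain a minimizer $U$ with $xyU\ge0$. It satisfies $(H+gU^2)U=\mu U$ and is smooth by elliptic regularity.

Kato's inequality gives $(H-\mu)|U|\le0$. For small $c>0$ we have $(H-\mu)e^{-c|\mathbf r|^2}\ge0$ at large $|\mathbf r|$. Comparison gives the Gaussian bound, and interior estimates show that $U$ is Schwartz.

By oddness, $U=xy\,u$ with $u\ge0$ smooth and even in $x$ and $y$. Moreover,

$$
\tfrac12\Big(\nabla^2+\frac2x\partial_x+\frac2y\partial_y\Big)u=(V+gU^2-\mu)u.
$$

The operator in parentheses is the Laplacian of $\mathbb R^7$ acting on $u(|\mathbf X|,|\mathbf Y|,z)$, with $\mathbf X,\mathbf Y\in\mathbb R^3$. The strong maximum principle in $\mathbb R^7$ gives $u>0$ everywhere. ∎

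The map $v\mapsto gU^2(2v+\bar v)$ is bounded on every $\mathcal H^\ell$, $\ell\in\mathbb Z$. Hence Eq. (2) generates a real-linear group on each of these spaces, and on the Schwartz space.

**Proof of Lemma 3.** Let $v_U$ solve Eq. (2) with $v_U(0)=U$. It remains odd in $x$ and $y$, so $v_U=xy\,u_1$ with $u_1$ smooth. Put $\gamma=\mathrm{Re}\int Uv(0)$ and $v_1=v-\gamma v_U$.

Write $\psi=e^{-i\mu t}(U+\phi)$. Then $\phi(0)=\varepsilon v_1(0)+O(\varepsilon^2)$ in $\mathcal H^{10}$, and

$$
i\partial_t\phi=A\phi+g\big(2U|\phi|^2+U\phi^2+|\phi|^2\phi\big).
$$

Since $\mathcal H^{10}$ is an algebra, Duhamel's formula and a continuity argument give $\phi=\varepsilon v_1+O(\varepsilon^2)$ in $\mathcal H^{10}$, uniformly on $[0,T]$. Higher regularity persists, so $\psi$ is smooth.

Differentiating the equations in time gives the same error for $\partial_t^n(\phi-\varepsilon v_1)$ in $\mathcal H^{10-2n}$, for $n\le4$. By Sobolev embedding,

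$$
e^{i\mu t}\psi=xy\,(u-\varepsilon\gamma u_1)+\varepsilon v+O(\varepsilon^2)\quad\text{in }C^4(B\times[0,T]).
$$

For small $\varepsilon$, the factor $u-\varepsilon\gamma u_1$ does not vanish on this compact set. Dividing by it gives Eq. (4). ∎

## Appendix B: Proof of Lemma 2

We use the duality method for Runge approximation, applied to the free Schrödinger equation in Ref. [11]. The weighted estimate in Step 2 is a version of one by Kenig, Ponce and Vega [16], carried to the trap by the lens transformation [17].

Write $\langle a,b\rangle=\mathrm{Re}\int\bar ab\,d\mathbf r$. The operator $A$ is symmetric for this pairing.

*Step 1: the dual problem.* Consider a continuous real-linear functional of a function's values and first derivatives on $K\times[0,T]$. It defines a distribution $F$ that is a sum of measures on that set and first derivatives of such measures. By the Hahn–Banach theorem, it suffices to show that $F=0$ whenever $F$ annihilates all Schwartz solutions of Eq. (2).

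Time translates of solutions are solutions. We may therefore convolve $F$ in time with an arbitrary real mollifier of small support, and prove that the result vanishes. After a time shift, $F$ is smooth in $t$ with values in $\mathcal H^{-3}$ and is supported in $K\times(-\tau,\tau)$, where $\tau<\pi/2$.

Let $w\in C^\infty(\mathbb R;\mathcal H^{-3})$ solve

$$
i\partial_tw=Aw+F,\qquad w=0\ \text{ for }t\le-\tau.
\tag{B1}
$$

For every Schwartz solution $v$, the symmetry of $A$ gives $\frac{d}{dt}\langle iw,v\rangle=\langle F,v\rangle$. The time integral of the right side is zero, and $v(\tau)$ is arbitrary. Hence $w=0$ for $t\ge\tau$ as well.

Outside $K$, Eq. (B1) expresses $\nabla^2w$ through $w$ and $\partial_tw$. Applying elliptic regularity repeatedly to all time derivatives shows that $w$ is smooth there.

Let $\chi$ be a smooth real function that is zero near $K$ and one outside a ball. Then $W=\chi w$ satisfies

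$$
i\partial_tW=(H-\mu)W+G,\qquad G=gU^2(2W+\overline W)+G_0,
\tag{B2}
$$

where $G_0=\frac12[\nabla^2,\chi]w$ is smooth and compactly supported. Solving Eq. (B2) for $HW$ and iterating shows that $W$ is smooth in $t$ with values in every $\mathcal H^\ell$.

*Step 2: a weighted estimate.* For real $\lambda$ and $|t|\le\tau$, put $E_\lambda=e^{\lambda z/\cos t}$. By the Gaussian decay of $U$, the norm $\|E_\lambda G(t)\|_{L^2}$ is bounded in $t$ for each $\lambda$. We claim that

$$
\sup_t\|E_\lambda W(t)\|_{L^2}\le\int_{-\tau}^{\tau}\|E_\lambda G(t)\|_{L^2}\,dt.
\tag{B3}
$$

Let $H_\perp$ be the part of $H$ acting on $x,y$. Regard $W$ and $G$ as functions of $z$ with values in $L^2(\mathbb R^2)$. Set $\zeta=z/\cos t$ and $\theta=\tan t$, and define $\Phi$ and $\Xi$ by

$$
\begin{aligned}
e^{i(H_\perp-\mu)t}W&=(\cos t)^{-1/2}e^{-\frac i2z^2\tan t}\,\Phi(\zeta,\theta),\\
e^{i(H_\perp-\mu)t}G&=(\cos t)^{-5/2}e^{-\frac i2z^2\tan t}\,\Xi(\zeta,\theta).
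\end{aligned}
$$

Substitution in Eq. (B2) gives $i\partial_\theta\Phi+\frac12\partial_\zeta^2\Phi=\Xi$. The norms transform as

$$
\|E_\lambda W\|=\|e^{\lambda\zeta}\Phi\|,\qquad \|E_\lambda G\|\,dt=\|e^{\lambda\zeta}\Xi\|\,d\theta.
$$

Since $\Phi$ has compact support in $\theta$, its Fourier transform in $\zeta$ has two representations:

$$
\hat\Phi(\kappa,\theta)=-i\int_{-\infty}^{\theta}e^{-\frac i2\kappa^2(\theta-\theta')}\hat\Xi(\kappa,\theta')\,d\theta'
=i\int_{\theta}^{\infty}e^{-\frac i2\kappa^2(\theta-\theta')}\hat\Xi(\kappa,\theta')\,d\theta'.
$$

Both integrals are entire in $\kappa$, so they agree for complex $\kappa=\xi+i\lambda$. The exponential factor then has modulus $e^{\xi\lambda(\theta-\theta')}$. Use the first integral when $\xi\lambda\le0$ and the second otherwise. This gives

$$
\|\hat\Phi(\xi+i\lambda,\theta)\|_{L^2(\mathbb R^2)}\le\int\|\hat\Xi(\xi+i\lambda,\theta')\|_{L^2(\mathbb R^2)}\,d\theta'.
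$$

Take the $L^2$ norm in $\xi$ and use Minkowski's inequality. The resulting bound is locally uniform in $\lambda$. The Paley–Wiener and Plancherel theorems therefore show that $e^{\lambda\zeta}\Phi\in L^2$ and that Eq. (B3) holds.

*Step 3: vanishing on a half-space.* Choose $\rho$ so that $3gU^2\le1/(2\pi)$, $\chi=1$ and $G_0=0$ for $|\mathbf r|\ge\rho$. Split $G$ at $|\mathbf r|=\rho$. For $\lambda>0$, Eq. (B3) gives

$$
\sup_t\|E_\lambda W\|\le\tfrac12\sup_t\|E_\lambda W\|+Ce^{\lambda\rho/\cos\tau},
$$

with $C$ independent of $\lambda$. The supremum is finite by Step 2, so it is at most $2Ce^{\lambda\rho/\cos\tau}$. Since $E_\lambda\ge e^{\lambda z}$ for $z>0$, letting $\lambda\to\infty$ shows that $w=0$ for $z>\rho/\cos\tau$ and all $t$.

*Step 4: vanishing everywhere.* Fourier transform the real and imaginary parts of Eq. (B1) in time. At each frequency we obtain a two-component system

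$$
\nabla^2\mathbf w=M(\mathbf r)\mathbf w+\mathbf F.
$$

Here $M$ is a smooth matrix, and $\mathbf F$ is a sum of measures on $K$ and their first spatial derivatives.

We use Aronszajn's theorem [18]: a smooth vector function that satisfies $|\nabla^2\mathbf w|\le C|\mathbf w|$ locally on a connected open set, and vanishes on a nonempty open subset, vanishes identically. By Step 3, $\mathbf w=0$ on $\mathbb R^3\setminus K$.

Let $\mathbf h$ be the Newtonian potential with $\nabla^2\mathbf h=\mathbf F$. The kernels $|\mathbf r|^{-1}$ and $|\mathbf r|^{-2}$ belong to $L^{4/3}_{\rm loc}$, so $\mathbf h\in L^{4/3}_{\rm loc}$. Since $(\nabla^2-M)(\mathbf w-\mathbf h)=M\mathbf h$, elliptic regularity gives $\mathbf w\in L^{4/3}_{\rm loc}$.

Thus $\mathbf w$ is a locally integrable function that vanishes outside a set of zero volume, so $\mathbf w=0$. This holds at every frequency. Hence $w=0$ and $F=0$. ∎

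## Appendix C: Proof of Proposition 4

*Step 1: the target.* For each site choose a smooth function $c_i(t)>z_i^-$. We require $c_i-z_i^+$ to be negative while the site is in state $\sigma_i$, positive while it is in state $0$, and to have simple zeros at the switching times.

Choose a smooth real function $\alpha(z,t)$ equal to $\sigma_i(z-c_i(t))$ near each $J_i$, and set

$$
f^*=\alpha+iq^*,\qquad q^*=y^2-\beta(x,z).
$$

At $z_i^-$ the sign of $\alpha$ is always $-\sigma_i$. At $z_i^+$ it is $\sigma_i$ in state $\sigma_i$, and $-\sigma_i$ in state $0$.

The zero set of $q^*$ on $K=B\cap\{xy=0\}$ is $\Gamma$. The zeros of $q^*$ on the axis are simple. Its tangential gradient on each of the four half-planes is nonzero along $\Gamma$.

The set $K$ has zero volume and connected complement. Apply Lemma 2 with $\varphi=uf^*$, and write $v/u=p+iq$. If $\delta$ is small enough, the following hold for all $t\in[0,T]$.

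- The set $\Gamma_t=K\cap\{q=0\}$ is a graph close to $\Gamma$, with the same transversality properties. It has one vertex $P(t)$ on the axis near each vertex $P$ of $\Gamma$. Linear interpolation between $q$ and $q^*$ deforms $\Gamma_t$ into $\Gamma$, keeping every edge in its half-plane.
- The function $p(P(t),t)$ is $C^1$-close to $\alpha(P,t)$. This holds because $\dot P=-\partial_tq/\partial_zq$ is small.

We now fix $v$ and let $\varepsilon\to0$.

*Step 2: the vortex set.* Write $f_\varepsilon=p_\varepsilon+iq_\varepsilon$. By Lemma 3,

$$
Z(t)=\{\mathbf r\in B:\ xy+\varepsilon p_\varepsilon=0,\ q_\varepsilon=0\}.
$$

By compactness, this set lies in any given neighbourhood of $\Gamma_t$ for small $\varepsilon$, uniformly in $t$. Away from the vertices, $\nabla(xy)$ and $\nabla q$ are independent along $\Gamma_t$. The implicit function theorem gives exactly one curve of nondegenerate zeros near each edge.

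Near a vertex, $\partial_zq\ne0$. On a neighbourhood independent of $\varepsilon$, the surface $q_\varepsilon=0$ is therefore a graph $z=\zeta_\varepsilon(x,y,t)$. On this surface the vortex set is the zero set of

$$
h_\varepsilon=xy+\varepsilon\,p_\varepsilon(x,y,\zeta_\varepsilon,t).
$$

This function has a single critical point, a nondegenerate saddle at $(x,y)=O(\varepsilon)$. The Morse lemma with parameters gives coordinates $(X,Y)$, close to $(x,y)$, in which $h_\varepsilon=XY+m_\varepsilon(t)$. Evaluating $h_\varepsilon$ and $\partial_th_\varepsilon$ at the saddle gives

$$
m_\varepsilon(t)=\varepsilon\,p(P(t),t)+O(\varepsilon^2)\quad\text{in }C^1([0,T]).
$$

So $m_\varepsilon/\varepsilon$ is $C^1$-close to $\alpha(P,t)$. It has exactly one simple zero near each zero of $\alpha(P,\cdot)$, and no others. This proves (a) and (c), and shows that all zeros of $\psi$ in $B$ are nondegenerate at the remaining times.

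*Step 3: the link type.* Between reconnections, $Z(t)$ is isotopic to the link obtained from $\Gamma$ by resolving each vertex into two arcs. These arcs lie in the two quadrants where $xy$ has the sign opposite to $m_\varepsilon$.

Suppose that the signs at the two ends of a site agree. The strand arriving at $z_i^+$ from $x>0$ follows one arc of $\Gamma$ to $z_i^-$ and returns to $x>0$. The other strand returns to $x<0$. The template is thus cut at this site.

Suppose instead that the sign is positive at $z_i^+$ and negative at $z_i^-$. The strand arriving at $z_i^+$ from $x<0$ follows the arc with $y>0$ and leaves $z_i^-$ toward $x>0$. The other strand passes on the side $y<0$. This is the half twist $+1$, and reversing both signs gives the half twist $-1$.

By Step 1, these cases reproduce the prescribed states. Finally, along $\partial R$ we have

$$
\nabla(xy)\times\nabla q^*=-x\,\mathbf e_y\times\nabla\beta,
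$$

which is the boundary orientation for the normal $\mathrm{sgn}(x)\,\mathbf e_y$. Hence $Z(t)$ has the oriented type $L(R,s^j)$, which proves (b). ∎
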